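\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{On the Saxl graphs of symmetric and alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Saxl graph of a finite permutation group joins two points when they lie in a common base of minimum size. Burness and Giudici proved that any two vertices have a common neighbour when the group is a primitive group of base size $2$ with socle $A_n$ whose point stabiliser is primitive on $\{1,\ldots,n\}$. For $n\geqs 10^6$ we remove the hypotheses on both the stabiliser and the base size: every primitive group with socle $A_n$ has this property. The main case is the action on uniform partitions, where most pairs of points are not bases and three vertices need not have a common neighbour. We treat it by coupling the neighbourhoods of two vertices through an edge-colouring of a regular bipartite multigraph.
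\end{abstract}

\maketitle

\section{Introduction}

Suppose $G\leqs\Sym(\Omega)$ is a finite permutation group. A \emph{base} for $G$ is a set of points that is fixed pointwise only by the identity, and the \emph{base size} $b(G)$ is the least number of points in a base. The following graph was defined for $b(G)=2$ by Burness and Giudici \cite{BG}, and in general by Freedman, Huang, Lee and Rekv\'enyi \cite{FHLR}.

\begin{Definition}
Assume $b(G)\geqs2$. The \emph{Saxl graph} $\Sigma(G)$ is the graph on $\Omega$ whose edges are the pairs of distinct points lying in a base of size $b(G)$. We say that $G$ has the \emph{common neighbour property} if any two vertices of $\Sigma(G)$ have a common neighbour.
\end{Definition}

It was conjectured in \cite[Conjecture 4.5]{BG} that all primitive groups with $b(G)=2$ have this property, and the conjecture was extended to all base sizes in \cite[Conjecture 1.2]{FHLR}. It holds for almost simple groups with soluble point stabilisers \cite{BH,FHLR}, for base-two groups with socle ${\rm L}_2(q)$ \cite{BH}, and for many groups with sporadic socle \cite{BG,FHLR}. Rizzoli and Thomas \cite{RT} have recently found counterexamples of affine, product and twisted wreath type. The almost simple case is open, and they conjecture that it contains no counterexample of base size $2$.

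Let $G=S_n$ or $A_n$ act primitively with point stabiliser $H$. If $H$ is primitive on $\{1,\ldots,n\}$ and $n>12$, then $b(G)=2$ by \cite{BGS}, and the common neighbour property is \cite[Theorem 5.1]{BG}. The proof shows that more than half of all pairs of points are bases. In the other cases $\Omega$ is either the set of $k$-subsets of $\{1,\ldots,n\}$ with $k<n/2$, or the set $\Omega_{k,\ell}$ of partitions of $\{1,\ldots,n\}$ into $\ell\geqs2$ parts of size $k\geqs2$. As explained in \cite[Remark 5.5]{BG}, that method breaks down for partitions, and only $A_{18}$ on $\Omega_{3,6}$ is settled there, by computer. Our main result covers all of these actions.

\begin{theorem}\label{t:main}
Every primitive permutation group with socle $A_n$, where $n\geqs10^6$, has the common neighbour property.
\end{theorem}

Thus both conjectures hold for all but finitely many primitive groups with alternating socle. Theorem \ref{t:main} follows from a more detailed statement.

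\begin{theorem}\label{t:detail}
Let $G=S_n$ or $A_n$, with $n\geqs5$. Then $G$ has the common neighbour property in each of the following cases:
\begin{itemize}
\item[{\rm (i)}] $\Omega=\Omega_{k,\ell}$, $b(G)=2$ and $\ell\geqs1000$.
\item[{\rm (ii)}] $\Omega=\Omega_{k,k+2}$, $b(G)=2$ and $k\ne6,8$.
\item[{\rm (iii)}] $\Omega=\Omega_{k,\ell}$, $b(G)\geqs3$, and either $\ell\geqs9$ or $n\geqs10^6$.
\item[{\rm (iv)}] $\Omega$ is the set of $k$-subsets, where $1\leqs k<n/2$.
\end{itemize}
\end{theorem}

One cannot replace two vertices by three in Theorem \ref{t:main} (see Proposition \ref{p:three}). On the other hand, the bound on $n$ comes only from our estimates. We expect that it can be dropped, but we have not proved this.

Section \ref{s:obs} translates the problem for partitions into one about edge-colourings. In Section \ref{s:match} we construct, for any two partitions $P$ and $Q$, a random partition whose intersection matrices with $P$ and with $Q$ are both uniformly distributed on one explicit set of matrices. In Section \ref{s:prob} we show that more than half of these matrices have no symmetry. Parts (i) and (ii) of Theorem \ref{t:detail} are proved in Section \ref{s:two}, and parts (iii) and (iv) in Section \ref{s:large}. Section \ref{s:problems} lists what is left open.

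\section{First observations}\label{s:obs}

Write $[\ell]=\{1,\ldots,\ell\}$ and $(x)_i=x(x-1)\cdots(x-i+1)$, and let $J$ be the all-ones $\ell\times\ell$ matrix. In this section $G=S_n$ or $A_n$ acts on $\Omega_{k,\ell}$, where $n=k\ell\geqs5$.

We describe bases as Morris and Spiga do in \cite{MS}. Given $P_1,\ldots,P_b\in\Omega_{k,\ell}$, number the parts of each $P_i$ and assign to each point the vector recording the parts that contain it. This gives a multiset $C$ of vectors in $[\ell]^b$ which is \emph{$k$-regular}, meaning that each coordinate takes each value $k$ times. Every $k$-regular multiset arises in this way. Let $\Aut(C)$ be the stabiliser of $C$ in $(S_\ell)^b$, and call $C$ \emph{rigid} if $\Aut(C)=1$.

\begin{lemma}\label{l:base}
The partitions $P_1,\ldots,P_b$ form a base for $S_n$ if and only if $C$ is rigid and has no repeated vector. If they form a base for $A_n$, then one of the following holds:
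\begin{itemize}
\item[{\rm (a)}] $C$ has no repeated vector and $|\Aut(C)|\leqs2$.
\item[{\rm (b)}] $C$ is rigid, one vector occurs twice and no other vector is repeated.
\end{itemize}
Conversely, {\rm (b)} implies that they form a base for $A_n$.
\end{lemma}

\begin{proof}
Their pointwise stabiliser $K$ in $S_n$ maps onto $\Aut(C)$, and the kernel is the direct product of the symmetric groups on the sets of points with a given vector. If $K\cap A_n=1$ then $|K|\leqs2$. In case (b), $K$ is generated by a transposition.
\end{proof}

The \emph{$(i,j)$-marginal} of $C$ is the $\ell\times\ell$ matrix $M(P_i,P_j)$ of intersection sizes of the parts of $P_i$ (rows) with the parts of $P_j$ (columns). Up to permutations of rows and columns, this matrix determines the $S_n$-orbit of $(P_i,P_j)$. Since $G$ is normal in $S_n$, it also determines whether $P_i$ and $P_j$ are adjacent in $\Sigma(G)$. A matrix is \emph{rigid} if it is preserved by no non-trivial pair consisting of a row permutation and a column permutation.

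We need the following results of James \cite{J} and Morris and Spiga \cite[Theorems 1.1 and 1.2]{MS}.

\begin{theorem}\label{t:known}
\mbox{}
\begin{itemize}
\item[{\rm (i)}] If $b(G)=2$, then $k\geqs3$ and either $\ell\geqs k+3$, or $G=A_n$ and $\ell=k+2\geqs7$.
\item[{\rm (ii)}] If $k\geqs3$ and $\ell\geqs\max\{8,k+3\}$, then $b(S_n)=2$.
\item[{\rm (iii)}] In all cases, $b(S_n)\leqs\max\{5,\lceil\log_\ell(k+3)\rceil+1\}$.
\end{itemize}
\end{theorem}

In particular, if $b(G)=2$ and $n\geqs10^6$ then $\ell>1000$. So Theorem \ref{t:main} follows from Theorem \ref{t:detail} and the result of \cite{BG} on primitive point stabilisers.

\begin{proposition}\label{p:three}
If $b(G)=2$ and $\ell\leqs2k-6$, then $\Sigma(G)$ has three vertices with no common neighbour.
\end{proposition}

\begin{proof}
Let $D$ be the union of disjoint sets $D_0,\ldots,D_3$ of size $\lfloor k/2\rfloor$. For $i=1,2,3$, choose $P_i$ so that one part contains $D_0\cup D_i$ and another contains the rest of $D$. Any two points of $D$ lie in a common part of some $P_i$. If $R$ is a common neighbour, then Lemma \ref{l:base} implies that at most three pairs of points of $D$ lie in a common part of $R$. Hence $\ell\geqs|D|-3\geqs2k-5$.
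\end{proof}

Following \cite{J}, we view a pair $P,Q\in\Omega_{k,\ell}$ as a $k$-regular bipartite multigraph $B$. Its \emph{left} vertices are the parts of $P$, its \emph{right} vertices are the parts of $Q$, and each point is an edge joining the two parts that contain it. By K\"onig's theorem, $B$ is a union of $k$ disjoint perfect matchings. A third partition $R$ is a colouring of the edges of $B$ with $\ell$ colours, each used $k$ times. The matrices $M(P,R)$ and $M(Q,R)$ count the edges of each colour at the left and right vertices.

\section{Matchings}\label{s:match}

Let $B$ be a $k$-regular bipartite multigraph with $\ell$ vertices on each side, where $1\leqs k\leqs\ell$, and identify each side with $[\ell]$. The \emph{holes} of a matching are the sets of left and right vertices that it does not cover. We start with a form of the standard exchange along alternating paths, as used for equitable edge-colourings in \cite{dW}.

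\begin{lemma}\label{l:split}
Let $\mu$ be a matching with holes $(D,D')$, and let $\pi$ be a perfect matching disjoint from $\mu$. Then there is a bijection $\varphi:D\to D'$ such that, for every $A\subseteq D$, the set $\mu\cup\pi$ is the disjoint union of two matchings with holes $(A,\varphi(A))$ and $(D\setminus A,D'\setminus\varphi(A))$.
\end{lemma}

\begin{proof}
Each component of $\mu\cup\pi$ is an alternating cycle, or an alternating path whose first and last edges are in $\pi$. Such a path has odd length, so it joins some $x\in D$ to a vertex $\varphi(x)\in D'$. Now interchange $\mu$ and $\pi$ on the paths starting in $A$.
\end{proof}

Call a sequence $X_1,X_2,\ldots$ of $k$-subsets of $[\ell]$ \emph{balanced} if, in every initial segment, the numbers of occurrences of any two elements of $[\ell]$ differ by at most $1$. If $F$ is the set of elements that have occurred least often so far, then the possible next terms are the $k$-subsets of $F$ when $|F|\geqs k$, and the $k$-sets containing $F$ when $|F|<k$.

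Let $\B(k,\ell)$ be the set of balanced sequences of length $\ell$. We regard its elements as $\ell\times\ell$ matrices with entries in $\{0,1\}$, where column $c$ is the indicator vector of $X_c$. All row and column sums equal $k$. The set $\B(k,\ell)$ is closed under permuting rows, and $X\mapsto J-X$ maps it bijectively to $\B(\ell-k,\ell)$.

\begin{proposition}\label{p:couple}
There is a permutation $X\mapsto X'$ of $\B(k,\ell)$ with the following properties:
\begin{itemize}
\item[{\rm (i)}] For each $X$, the edges of $B$ can be partitioned into matchings $R_1,\ldots,R_\ell$ such that $R_c$ covers precisely $X_c$ on the left and $X'_c$ on the right.
\item[{\rm (ii)}] Two matrices agree in their first $c$ columns if and only if their images do.
\end{itemize}
\end{proposition}

\begin{proof}
We choose the $R_c$ in turn. Before each step, the unused edges will be partitioned into a non-empty matching $\mu$ and some perfect matchings. Initially $\mu$ is perfect. Let $F$ and $F'$ be the sets of left and right vertices covered by $\mu$. Since $B$ is regular, these are the vertices that have been used least often.

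If $|\mu|\geqs k$, let $R_c$ consist of any $k$ edges of $\mu$, and delete these from $\mu$. If $\mu$ becomes empty and $c<\ell$, replace it by one of the perfect matchings.

If $|\mu|<k$, then a perfect matching $\pi$ remains, since at least $k$ edges are unused. Apply Lemma \ref{l:split} to $\mu$ and $\pi$, with any set $A$ of size $k-|\mu|$. One of the resulting matchings covers $F\cup A$ and $F'\cup\varphi(A)$. We take this to be $R_c$, and the other becomes the new $\mu$.

In both cases, once the earlier steps are fixed, we have a bijection from the possible next terms on the left to the possible next terms on the right. The proposition follows.
\end{proof}

\begin{corollary}\label{c:half}
If $\mathcal{G}\subseteq\B(k,\ell)$ and $|\mathcal{G}|>\frac12|\B(k,\ell)|$, then $X,X'\in\mathcal{G}$ for some $X$.
\end{corollary}

\section{Probabilistic methods}\label{s:prob}

The aim of this section is to prove the following result.

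\begin{theorem}\label{t:rigid}
If $\ell\geqs1000$ and $3\leqs k\leqs\ell-3$, then more than half of the matrices in $\B(k,\ell)$ are rigid.
\end{theorem}

Uniformly random regular graphs are known to be asymmetric with high probability \cite{KSV,MW}, and like those authors we sum over the possible automorphisms. However, balanced matrices form a very special subfamily, so we need different estimates.

\subsection{Correlation}

Let $1\leqs k\leqs\ell$ and choose $X\in\B(k,\ell)$ uniformly at random. We identify each row with the $k$-set of columns in which it has a $1$. A \emph{state} $\sigma$ is an event of positive probability that specifies the values of some of the rows. Given $\sigma$, let $L$ be the number of unspecified rows, and let $d_c\leqs k$ be the number of these that contain $c$.

\begin{lemma}\label{l:corr}
If $T$ is an unspecified row and $A\subseteq[\ell]$, then
\[
\Pr[A\subseteq T\mid\sigma]\leqs\prod_{c\in A}\frac{d_c}{L}.
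\]
\end{lemma}

\begin{proof}
Say that a row is \emph{behind} at time $c$ if it meets $[c]$ in $\lfloor ck/\ell\rfloor$ elements, and \emph{ahead} if it meets $[c]$ in one more. A matrix with column sums $k$ is balanced if and only if each row is behind or ahead at all times. The number $r_c$ of unspecified rows that are behind at time $c$ is determined by $\sigma$. On the unspecified rows, column $c$ is filled in as follows.
\begin{itemize}
\item[(a)] If $\lfloor ck/\ell\rfloor=\lfloor(c-1)k/\ell\rfloor$, then any $d_c$ of the $r_{c-1}$ rows that are behind receive a $1$ and move ahead.
\item[(b)] Otherwise all $r_{c-1}$ rows that are behind receive a $1$, as do any $d_c-r_{c-1}$ of the others. The latter are exactly the rows that are ahead at time $c$.
\end{itemize}
The number of options at each step is independent of the earlier choices, so the conditional distribution of $X$ is obtained by making each choice uniformly.

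Condition on $\sigma$ and on $A\cap[c-1]\subseteq T$, and let $x$ be the probability that $T$ is behind at time $c-1$. We show by induction on $c$ that $x\leqs r_{c-1}/L$ and that $c\in T$ with probability at most $d_c/L$. Note that $r_0=L$. In case (a), the events that $c\in T$ and that $T$ is behind at time $c$ have probabilities
\[
\frac{xd_c}{r_{c-1}}\leqs\frac{d_c}{L}\quad\mbox{and}\quad\frac{xr_c}{r_{c-1}}\leqs\frac{r_c}{L}.
\]
In case (b), the complementary events have probabilities
\[
\frac{(1-x)(L-d_c)}{L-r_{c-1}}\geqs1-\frac{d_c}{L}\quad\mbox{and}\quad\frac{(1-x)(L-r_c)}{L-r_{c-1}}\geqs1-\frac{r_c}{L}.
\]
(The required bounds are trivial if a denominator vanishes.) If $c\in A$, we must also condition on $c\in T$, and this cannot increase the probability that $T$ is behind at time $c$. Indeed, in (a) it forces $T$ to be ahead, and in (b) it is implied by $T$ being ahead.
\end{proof}

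Applying the lemma to $i$ rows in succession, we obtain
\begin{equation}\label{e:overlap}
\Pr[\mbox{some two columns lie together in at least $i$ rows}]\leqs\binom{\ell}{2}f_i,
\end{equation}
where
\[
f_i=\binom{\ell}{i}\left(\frac{(k)_i}{(\ell)_i}\right)^2=\binom{k}{i}^2\binom{\ell}{i}^{-1}.
\]

For the rest of the section $\ell\geqs1000$, and by taking complements we may assume $3\leqs k\leqs\ell/2$. By Lemma \ref{l:corr}, the probability that $X$ has two equal rows is at most
\begin{equation}\label{e:twin}
\binom{\ell}{2}\left(\frac{k}{\ell-1}\right)^k<0.014.
\end{equation}
Here the left side is log-convex in $k$, so it suffices to check $k=3$ and $k=\ell/2$.

For $\gamma\in S_\ell$ of prime order, let $E_\gamma$ be the event that the multiset of rows of $X$ is $\gamma$-invariant. If $X$ has distinct rows and is not rigid, then some $E_\gamma$ occurs. We write $p$ for the order of $\gamma$, $U$ for its support, and $m=|U|=pu$.

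\subsection{Large row sums}

\begin{lemma}\label{l:big}
Theorem \ref{t:rigid} holds if $13\leqs k\leqs\ell/2$.
\end{lemma}

\begin{proof}
Set $\delta=1/2$ if $k\leqs24$ and $\delta=1/4$ otherwise, and let $i=\lfloor(1-\delta)k\rfloor+1$. If $k\leqs24$, then
\[
f_i\leqs2^k(k/\ell)^{(k+1)/2}\leqs\tfrac12(96/\ell)^7.
\]
If $k\geqs25$, then $i\geqs19$ and $j=k-i<k/4$. Using $\binom{N}{j}\leqs(4/3)^N3^j$ and $\binom{2k}{k}\geqs4^k/(2k+1)$, we get
\[
f_i\leqs\left(\frac{2k}{\ell}\right)^i\binom{k}{j}\binom{k+j}{j}\binom{2k}{k}^{-1}\leqs\left(\frac{2k}{\ell}\right)^{19}(2k+1)\,0.83^k\leqs120\left(\frac{80}{\ell}\right)^{19},
\]
since $k^{20}\,0.83^k<40^{20}$ for all $k$. In both cases the bound in \eqref{e:overlap} is less than $0.02$.

Suppose that no two columns lie together in $i$ rows and that $E_\gamma$ occurs. For each $c\in U$, at least $\delta k$ rows contain $c$ but not $c^\gamma$. So at least $\delta m$ rows $T$ satisfy $T^\gamma\ne T$, and these rows split into $p$-tuples $T,T^\gamma,\ldots,T^{\gamma^{p-1}}$. Let $s$ be the least integer with $s\geqs\max\{2,\delta m\}$, subject to $s$ being even if $p=2$. Then $s\leqs\delta\ell+2$. List $s$ of these rows, one tuple after another. At most $\lceil s/p\rceil\leqs s/2$ of them start a tuple, and each of the others is the image of its predecessor. By Lemma \ref{l:corr}, such a list exists with probability at most $\eta^s$, where
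\[
\eta=\ell\varepsilon^{k/2},\qquad\varepsilon=\frac{k}{(0.999-\delta)\ell}.
\]

We claim that $\ell\eta^\delta\leqs1/4$. This says that $\ell^6\varepsilon^k\leqs4^{-4}$ for $13\leqs k\leqs24$, and $\ell^{10}\varepsilon^k\leqs4^{-8}$ for $25\leqs k\leqs\ell/2$. By log-convexity we need only consider $k=13$, $24$, $25$ and $\ell/2$. The four expressions decrease with $\ell$, and at $\ell=1000$ they are less than $0.003$, $10^{-13}$, $10^{-6}$ and $10^{-57}$ respectively. This proves the claim.

At most $\ell^m$ permutations have support of size $m$. In view of \eqref{e:twin}, the probability that $X$ is not rigid is therefore at most $0.014+0.02+\sum_{m\geqs2}4^{-m}<1/2$.
\end{proof}

\subsection{Small row sums}

Now assume $3\leqs k\leqs12$ and fix $\gamma$. Call a state \emph{admissible} if the specified rows all meet $U$ and form a $\gamma$-invariant multiset. Let $E\subseteq E_\gamma$ be an event that is invariant under permuting rows, let $\sigma$ be admissible, and suppose $d_c>0$ for some $c\in U$. Let $\lambda$ be the distribution of a given unspecified row $T$, conditional on $\sigma$ and on $c\in T$. By symmetry $\Pr[c\in T\mid\sigma]=d_c/L$, so Lemma \ref{l:corr} gives
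\begin{equation}\label{e:lambda}
\lambda(\{T:A\subseteq T\})\leqs\prod_{a\in A\setminus\{c\}}\frac{d_a}{L}.
\end{equation}

Exactly $d_c$ unspecified rows contain $c$, so conditioning on $c\in T$ does not change the probability of $E$. If $E$ occurs and $T^\gamma\ne T$, then $T^\gamma,\ldots,T^{\gamma^{p-1}}$ occur among the other unspecified rows. Summing over their positions and applying Lemma \ref{l:corr}, we deduce that
\begin{equation}\label{e:rec}
\Pr[E\mid\sigma]\leqs\sum_T\lambda(T)\,\theta(T)\Pr[E\mid\sigma_T].
\end{equation}
Here $\sigma_T$ is the admissible state obtained by specifying, in addition, one row for each set in the $\langle\gamma\rangle$-orbit of $T$. Terms for which there is no such state are omitted. We have $\theta(T)=1$ if $T^\gamma=T$, and otherwise
\begin{equation}\label{e:theta}
\theta(T)=\prod_{i=1}^{p-1}\Bigl((L-i)^{1-k}\prod_{a\in T^{\gamma^i}}d_a^{(i)}\Bigr),
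\end{equation}
where $d_a^{(i)}$ is the value of $d_a$ once $T,\ldots,T^{\gamma^{i-1}}$ have been specified.

\begin{lemma}\label{l:many}
The probability that, for some $\gamma$, the event $E_\gamma$ occurs and at least $\ell/2$ rows meet $U$ is less than $0.001$.
\end{lemma}

\begin{proof}
Let $E$ be this event for a fixed $\gamma$. At least $m$ rows always meet $U$, so on $E$ the number of such rows is at least
\[
s=\min\{\max\{m,\lceil\ell/2\rceil\},\,\ell-30\}.
\]
Put $\alpha=2-2/p$, so that $1\leqs\alpha\leqs\min\{2,p-1\}$. We claim that for each admissible state with $L\geqs\ell-s$,
\[
\Pr[E\mid\sigma]\leqs\Psi(L):=\prod_{j=\ell-s+1}^{L}(13/j)^\alpha.
\]
This is trivial for $L=\ell-s$. If $L>\ell-s$ and $\Pr[E\mid\sigma]>0$, then $d_c>0$ for some $c\in U$, and we use \eqref{e:rec} and induction.

An invariant set $T$ contains the whole cycle of $\gamma$ through $c$. By \eqref{e:lambda}, these sets contribute at most $(k/L)^{p-1}\Psi(L-1)\leqs(k/13)\Psi(L)$.

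For the other sets put $\beta=k^k/30^{k-3}$, so that $\beta\leqs27$ for $k\leqs7$ and $\beta<1$ for $8\leqs k\leqs12$. The $i$th factor in \eqref{e:theta} is at most $\beta/(L-i)^2$ whenever $L-i\geqs30$. Suppose first that $L-p\geqs\ell-s$, and set $D=(L-1)_{p-1}$. Then $D\geqs(L/e)^{p-1}$, whence $((L)_p)^\alpha\leqs e^{p-1}D^2$ and
\[
\theta(T)\Psi(L-p)\leqs(e\beta/169)^{p-1}\Psi(L)\leqs(e\beta/169)\Psi(L).
\]
If $L-p<\ell-s$, then in deriving \eqref{e:rec} we ask only that the first $L-\ell+s$ images of $T$ occur as rows. This bounds the contribution of the non-invariant sets by
\[
\prod_{j=\ell-s+1}^{L}\frac{\beta}{(j-1)^2}\leqs(e\beta/169)\Psi(L).
\]
Since $k/13+e\beta/169<1$, the claim follows. In particular, $\Pr[E]\leqs(13^s/(\ell)_s)^\alpha$.

The number of permutations with given $p$ and $u$ is
\[
\frac{(\ell)_m}{p^uu!}\leqs g(m):=(\ell)_m(e/m)^{m/p}.
\]
As $g(j+1)/g(j)\geqs(\ell-j)/(j+1)^{1/p}$, we have $g(m)\leqs g(s)$ if $m\leqs s$. If $m>s$, then $s=\ell-30$ and $g(m)\leqs30!\,g(s)$. Using $(\ell)_s\geqs(s/e)^s$, we find that
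\[
g(s)\Pr[E]\leqs(169e/s)^{s(1-1/p)}\leqs(460/s)^{s/2}.
\]
So each pair $(p,u)$ contributes at most $0.92^{\ell/4}$, where for $m>s$ we use $30!\,(500/970)^{485}<1$. The total is at most $\ell^2\,0.92^{\ell/4}<0.001$.
\end{proof}

\begin{lemma}\label{l:few}
The probability that, for some $\gamma$, the event $E_\gamma$ occurs and fewer than $\ell/2$ rows meet $U$ is less than $0.35$.
\end{lemma}

\begin{proof}
Let $E$ be this event for a fixed $\gamma$, and define $z>0$ by
\[
z^k=3\,k!\,(\ell^p/u)^{1/(p-1)}.
\]
Then $3\,k!\,\ell\leqs z^k\leqs3\,k!\,\ell^2$, and in particular $z<\ell/2$. In an admissible state, $d_a$ takes a constant value $d_O$ on each $p$-cycle $O$ of $\gamma$. We claim that
\[
\Pr[E\mid\sigma]\leqs\Phi(\sigma):=\prod_O\bigl(d_O!\,z^{-d_O}\bigr)^{p-1}.
\]
This is trivial if every $d_O$ is $0$, and we use induction on $\sum_Od_O$. Admissible states with at most $\ell/2$ unspecified rows are incompatible with $E$, so we may ignore them. By \eqref{e:rec}, it suffices to prove that $I_1+I_2\leqs1$, where $I_1$ and $I_2$ are the sums of $\lambda(T)\theta(T)\Phi(\sigma_T)/\Phi(\sigma)$ over the invariant and non-invariant sets $T$ respectively.

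If $T$ is invariant, then $T\cap U$ is a union of cycles, including the cycle $O_c$ through $c$. We sum \eqref{e:lambda} over these unions. Since $\sum_Od_O\leqs kL/2$, we get
\[
I_1\leqs\left(\frac{z}{L}\right)^{p-1}\prod_{O\ne O_c}\left(1+\left(\frac{z}{L}\right)^{p-1}\frac{d_O}{L}\right)\leqs\frac{2z}{\ell}\,e^{kz/\ell}.
\]
If $k=3$, then $T$ contains only one cycle and so $I_1\leqs2z/\ell$.

Now let $T$ be non-invariant, and put $w=|T\cap U|$ and $w_O=|T\cap O|$. The $p$ sets in the orbit of $T$ cover each element of $O$ exactly $w_O$ times. Hence the product of the $d_a^{(i)}$ over $0\leqs i<p$ and $a\in T^{\gamma^i}\cap O$ is $((d_O)_{w_O})^p$. The terms with $i=0$ contribute $d_O^{w_O}\geqs(d_O)_{w_O}$ to this product. It follows from \eqref{e:theta} that
\[
\theta(T)\frac{\Phi(\sigma_T)}{\Phi(\sigma)}\leqs y_w^{p-1},\quad\mbox{where }y_w=z^wk^{k-w}(2/\ell)^{k-1}.
\]

Suppose $4\leqs k\leqs12$. Both $z^k$ and $k^k$ are at most $3\,k!\,\ell^2$, so $y_w\leqs3\,k!\,2^{k-1}\ell^{3-k}\leqs0.576$ and $kz/\ell\leqs0.37$. Thus $I_1+I_2\leqs0.185\,e^{0.37}+0.576<1$.

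Suppose $k=3$. Then $I_1<0.525$, $y_1<0.01$ and $y_2\leqs y_3/2$, so
\[
y_w^{p-1}\leqs0.01+\tfrac12(w-1)y_3^{p-1},\qquad y_3^{p-1}=72^{p-1}\ell^{2-p}/u.
\]
By \eqref{e:lambda}, the mean of $w-1$ under $\lambda$ is at most $3m/L\leqs6pu/\ell$. Hence
\[
I_2\leqs0.01+3p(72/\ell)^{p-1}\leqs0.442,
\]
and again $I_1+I_2<1$. This proves the claim.

Taking no specified rows, we get $\Pr[E]\leqs(u/(3^{p-1}\ell^p))^u$. There are at most $\ell^{pu}/(p^uu!)$ permutations with given $p$ and $u$, and $u^u/u!\leqs e^{u-1}$. So the total probability is at most
\[
\sum_{p\ {\rm prime}}\ \sum_{u\geqs1}\frac{e^{u-1}}{(p\,3^{p-1})^u}=\sum_{p\ {\rm prime}}\frac{1}{p\,3^{p-1}-e}<0.35.\qedhere
\]
\end{proof}

By \eqref{e:twin} and Lemmas \ref{l:many} and \ref{l:few}, if $3\leqs k\leqs12$ then $X$ fails to be rigid with probability less than $0.365$. Together with Lemma \ref{l:big}, this proves Theorem \ref{t:rigid}.

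\section{Base-two groups}\label{s:two}

Here we prove parts (i) and (ii) of Theorem \ref{t:detail}. By Theorem \ref{t:known}(i), they follow from the next two propositions. Fix $P,Q\in\Omega_{k,\ell}$ and let $B$ be the corresponding multigraph.

\begin{proposition}
If $\ell\geqs1000$ and $3\leqs k\leqs\ell-3$, then there is a partition $R$ such that $\{P,R\}$ and $\{Q,R\}$ are bases for $S_n$.
\end{proposition}

\begin{proof}
By Theorem \ref{t:rigid} and Corollary \ref{c:half}, we can choose $X\in\B(k,\ell)$ so that $X$ and $X'$ are both rigid. Proposition \ref{p:couple} provides $R$ with $M(P,R)=X$ and $M(Q,R)=X'$. Now apply Lemma \ref{l:base}.
\end{proof}

When $\ell=k+2$ there are no bases of size $2$ for $S_n$, and we aim for case (b) of Lemma \ref{l:base} instead.

\begin{proposition}
Suppose $\ell=k+2\geqs7$ and $\ell\ne8,10$. Then there is a partition $R$ such that $\{P,R\}$ and $\{Q,R\}$ are bases for $A_n$.
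\end{proposition}

\begin{proof}
Split $B$ into $\ell-2$ perfect matchings, and add two empty matchings. Starting from an empty matching and applying Lemma \ref{l:split} repeatedly, we can turn $t-1$ perfect matchings into $t$ matchings whose holes partition the vertices on each side. The parts are chosen one at a time. At each step we are given a bijection $\varphi$ from the unassigned left vertices to the unassigned right vertices, and we may take any $A$ and $\varphi(A)$ as the next parts.

Doing this for both empty matchings, we shall construct two partitions on each side, which between them have one singleton, one triple and $\ell-2$ pairs. This uses every edge of $B$. Denote the singleton and triple on the left by $\{u\}$ and $Z$, and use primes for the corresponding objects on the right. Let $\nu$ and $\zeta$ be the matchings with left holes $\{u\}$ and $Z$. We then move an edge $rr'$ from $\nu$ to $\zeta$, where $r\notin Z$ and $r'\notin Z'$. All $\ell$ classes now have size $k$, so they form a partition $R\in\Omega_{k,\ell}$.

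In $M(P,R)$, the column of $\zeta$ has an entry $2$, and all other entries of the matrix are $0$ or $1$. Each other column has exactly two zeros, and so defines an edge of a graph $\Gamma$ on the left vertices. The edges of $\Gamma$ are $\{u,r\}$ and the $\ell-2$ pairs. If $\Gamma$ is a tree consisting of three paths of distinct positive lengths issuing from $r$, then $M(P,R)$ is rigid. By Lemma \ref{l:base}, it suffices to arrange this on both sides.

We use the following observation to choose the last pairs.
\begin{itemize}
\item[$(*)$] Given pairings $F$ and $F'$ of the unassigned left and right vertices, we can complete a partition with pairs that form a single cycle with $F$ on the left and with $F'$ on the right.
\end{itemize}
This is clear if two vertices remain on each side. If $2t\geqs4$ remain, then $2t<\binom{2t}{2}$, so there is a pair $A\notin F$ with $\varphi(A)\notin F'$. Choose it, replace the two members of $F$ that meet $A$ by the pair of their other ends, do likewise for $F'$, and use induction.

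\smallskip
\noindent\emph{Case 1: $\ell$ is odd.} Let the first partition consist of $\{u\}$ and pairs, and write $\bar x$ for the partner of $x$. Choose any edge $rr'$ of $\nu$. Replacing $\{r,\bar r\}$ by $\{u,\bar r\}$ gives a pairing $N$ of the left vertices other than $r$, and we define $N'$ similarly. Let $\varphi$ be the bijection at the first step of the second partition. Then $N\cup\varphi^{-1}(N')$ consists of even cycles and a path of even length, possibly $0$, from $r$ to $\varphi^{-1}(r')$. Taking alternate vertices, we find a set $W$ of size $(\ell-1)/2\geqs3$ which avoids $r$ and $\varphi^{-1}(r')$, and meets each pair in $N\cup\varphi^{-1}(N')$ exactly once.

Choose a $3$-set $Z\subseteq W$ such that $Z$ meets $\{u,\bar r\}$ and $Z'=\varphi(Z)$ meets the corresponding pair on the right. Write $\{u,\bar r\}=\{t_0,v\}$ and $Z=\{t_0,t_1,t_2\}$. Let $F$ consist of $\{r,v\}$, $\{\bar t_1,\bar t_2\}$ and the pairs of $N$ disjoint from $Z$. Define $F'$ in the same way and apply $(*)$. Then $\Gamma$ is a path of odd length $\ell-2$ from $t_1$ to $t_2$, with $t_0$ attached at $r$. Since $r$ is neither equal nor adjacent to $t_1$ or $t_2$, the three lengths are distinct. The same holds on the right.

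\smallskip
\noindent\emph{Case 2: $\ell\geqs12$ is even.} Let the first partition consist of pairs $\{x,\bar x\}$, and begin the second with $\{u\}$. Next choose $Z$ so that $Z$ contains the partner of $u$, $Z'$ contains the partner of $u'$, and neither contains a pair of the first partition. This is possible: the one or two prescribed vertices form no such pair on either side, and each chosen vertex rules out at most three of the $\ell-1$ candidates.

Write $Z=\{\bar u,t_1,t_2\}$ and let $F$ consist of $\{\bar t_1,\bar t_2\}$ and the pairs of the first partition disjoint from $Z$. Define $F'$ similarly and apply $(*)$. The pairs on the left now form the edge $\{u,\bar u\}$ and a path of odd length $\ell-3$ from $t_1$ to $t_2$. If $r$ is at distance $i$ from $t_1$ on this path, then the three lengths are $2$, $i$ and $\ell-3-i$. They are distinct and positive unless $i\in\{0,2,\ell-5,\ell-3\}$. So $\ell-6$ left vertices are suitable, as are $\ell-6$ right vertices. Since $2(\ell-6)>\ell-1=|\nu|$, some edge of $\nu$ is suitable at both ends.
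\end{proof}

\section{Larger base sizes}\label{s:large}

\subsection{Partitions}

Let $X$ be an $\ell\times\ell$ matrix of non-negative integers whose row and column sums all equal $q\ell+r$, where $0\leqs r<\ell$. Call $X$ \emph{flat} if $X=qJ+X_0$, where $X_0$ has entries in $\{0,1\}$. A flat matrix is \emph{good} if $\ell\leqs8$, or $r=0$, or both of the following hold:
\begin{itemize}
\item[(a)] the columns of $X$ are distinct;
\item[(b)] if $r=2$ (respectively, $r=\ell-2$), then $X_0$ (respectively, $J-X_0$) is the vertex-edge incidence matrix of an $\ell$-cycle.
\end{itemize}

\begin{lemma}\label{l:good}
For all $P,Q\in\Omega_{k,\ell}$ there exists $R\in\Omega_{k,\ell}$ such that $M(P,R)$ and $M(Q,R)$ are good.
\end{lemma}

\begin{proof}
Write $k=q\ell+r$ and give $q$ perfect matchings of $B$ to each colour. If $r>0$, apply Proposition \ref{p:couple} to the remaining $r$-regular multigraph. Both matrices are then flat, so we may assume $\ell\geqs9$ and $2\leqs r\leqs\ell-2$. If $3\leqs r\leqs\ell-3$, then by \eqref{e:overlap} the proportion of $\B(r,\ell)$ with two equal columns is at most $\binom{\ell}{2}/\binom{\ell}{r}\leqs3/(\ell-2)<1/2$, and Corollary \ref{c:half} applies.

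If $r=2$ or $\ell-2$, regard the terms of the balanced sequence, or their complements, as edges of a graph on $[\ell]$. It suffices to avoid creating a cycle on either side during the first $\ell-1$ steps. While there is an isolated vertex, the next edge contains one. After that, the graph is a union of $t\geqs2$ paths, the next edge may join any two of their ends, and only $t<\frac12\binom{2t}{2}$ choices close a cycle. By Proposition \ref{p:couple}(ii), some choice works on both sides.
\end{proof}

\begin{lemma}\label{l:extend}
Suppose $b\geqs3$, $2\leqs j\leqs\ell^{b-1}/2$, $(j,\ell)\ne(2,2)$, and either $\ell\geqs9$ or $\ell^b\geqs10^6$. Then every good matrix $X$ with row sums $j$ is the $(1,2)$-marginal of a rigid $j$-regular subset of $[\ell]^b$.
\end{lemma}

\begin{proof}
\emph{Case 1: $\ell\geqs9$ and $j=2$.} Here $X$ is the intersection matrix of the two partitions of $\mathbb{Z}_{2\ell}$ into pairs of consecutive elements. Their stabiliser acts regularly and preserves cyclic distance. Take a third partition with parts $\{0,2\}$, $\{1,5\}$, $\{3,4\}$ and $\{2i,2i+1\}$ for $3\leqs i<\ell$. Only $\{0,2\}$ consists of points at distance $2$, so an element preserving all three partitions fixes $1$ and is trivial. Repeat the third partition as often as necessary and apply Lemma \ref{l:base}.

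\smallskip
\noindent\emph{Case 2: $\ell\geqs9$ and $j\geqs3$.} Put $h=\ell^{b-2}$ and choose $j_0\in\{3,4\}$ with $j-j_0$ even. By Theorem \ref{t:known}(ii), there is a rigid $\{0,1\}$-matrix $A$ with row and column sums $j_0$. Let $W$ be a flat matrix with row sums $(j-j_0)/2$, and set $Z=A+2W$. Reducing modulo $2$ shows that $Z$ is rigid. Its entries are at most $j/\ell+3\leqs h$. Each row has entries of both parities, differing by at most $3$, so no row consists of multiples of $\ell$.

For each $t\in[\ell]$ we construct a multiset $M_t$ of $j$ vectors in $[\ell]^{b-2}$ such that each coordinate takes the value $c$ exactly $X_{tc}$ times, and the multiplicities of any two vectors differ by at most $1$. To do this, add the coordinates one at a time. List the $j$ partial vectors with equal ones consecutive, assign the values of the new coordinate cyclically, and relabel these values to match row $t$ of $X$.

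Now list $M_t$ by running cyclically through $[\ell]^{b-2}$, starting with the vectors of larger multiplicity, so that any $h$ consecutive terms are distinct. Append a last coordinate equal to $1$ for the first $Z_{t1}$ terms, $2$ for the next $Z_{t2}$ terms, and so on. Finally, prefix the first coordinate $t$. As $t$ varies we obtain a $j$-regular set $C\subseteq[\ell]^b$. Its $(1,b)$-marginal is $Z$, and its $(1,i)$-marginal is $X$ for $1<i<b$.

Let $(g_1,\ldots,g_b)\in\Aut(C)$. Then $g_1=g_b=1$, since $Z$ is rigid. If $\ell\nmid j$, then $X$ has distinct columns, so every $g_i$ is trivial.

If $\ell\mid j$, we first adjust $C$. For $t\in[\ell]$ and $1<i<b$, consider the $(i,b)$-marginal of the vectors with first coordinate $t$. Its column sums are not all divisible by $\ell$, so its rows are not all equal. Hence some row value occurs on a non-empty set $I_{t,i}$ of at most $\ell/2$ indices. Since $X$ is constant, we are free to relabel coordinate $i$ on these vectors, and we do so to make $I_{t,i}$ a cyclic interval starting at $t$. Then $g_i$ preserves each $I_{t,i}$. For $t\ne t'$ we have $t'\notin I_{t,i}$ or $t\notin I_{t',i}$, so $g_i=1$.

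\smallskip
\noindent\emph{Case 3: $\ell\leqs8$.} Put $x=\ell^b\geqs10^6$ and note that $b\geqs7$. If $j\leqs\ell^{b-3}-3$, then by Theorem \ref{t:known}(iii) the group $S_{j\ell}$ has a base in $\Omega_{j,\ell}$ of size at most $b-2$. We append this base, with repetitions if necessary, to two partitions with intersection matrix $X$.

Now assume $j\geqs x/\ell^3-2$. Form $C\subseteq[\ell]^b$ by including each vector independently with probability $\tau=j/\ell^{b-1}\leqs1/2$. An element of $(S_\ell)^b$ of prime order $p$ moves $N\geqs2\ell^{b-1}$ vectors, and it preserves $C$ with probability
\[
(\tau^p+(1-\tau)^p)^{N/p}\leqs(\tau^2+(1-\tau)^2)^{N/2}\leqs(1-\tau)^{N/2}\leqs e^{-j}.
\]
So $C$ fails to be rigid with probability at most $x^\ell e^{-j}$.

Treat the first two coordinates as a single coordinate with $\ell^2$ values, and let the \emph{type} of a set record how often each coordinate takes each value. Suppose two values of one coordinate have frequencies $a\geqs a'+2$. Replacing $(a,a')$ by $(a-1,a'+1)$ does not decrease the number of sets of the given type. Indeed, fix the vectors that take neither value, together with the multiset obtained from the rest by deleting this coordinate. If this multiset has $y$ repeated vectors, then the number of sets changes from $\binom{a+a'-2y}{a-y}$ to $\binom{a+a'-2y}{a-1-y}$.

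Hence, among sets of size $j\ell$, any type in which the frequencies in each coordinate differ by at most $1$ is a most common type. The type we want is of this form. The most likely size of $C$ is $j\ell$, and there are at most $x^{\ell^2+(b-2)\ell}$ types, so $C$ has the required type with probability at least $x^{-\ell(\ell+b)}$. It remains to observe that
\[
j\geqs x/\ell^3-2>\ell(\ell+1+\log_2x)\ln x\geqs\ell(\ell+b+1)\ln x.
\]
For the strict inequality it suffices to check $(\ell,x)=(7,10^6)$ and $(8,8^7)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:detail}(iii)]
Let $b=b(G)$, let $C$ be the multiset of a base of size $b$, and put $k'=\ell^{b-1}-k$. Call a vector \emph{missing} if it is not in $C$. In case (a) of Lemma \ref{l:base}, each coordinate takes each value on $k'$ missing vectors. In case (b), with repeated vector $v$, the same holds except that coordinate $i$ takes the value $v_i$ on $k'+1$ missing vectors. So $k'\geqs0$. If $k'=0$, then either $\Aut(C)=(S_\ell)^b$ or $v$ is missing, and both are impossible. Thus $k'\geqs1$ and $\ell^b>n$.

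Suppose $k'\geqs2$ and $(k',\ell)\ne(2,2)$, and let $X$ be a good matrix with row sums $k$. If $k\leqs k'$, apply Lemma \ref{l:extend} to $X$. Otherwise apply it to the good matrix $\ell^{b-2}J-X$ and, as in \cite{MS}, take the complement in $[\ell]^b$. Either way, $X$ is the intersection matrix of two members of a base of size $b$, and the result follows from Lemma \ref{l:good}.

Now suppose $k'=1$ or $(k',\ell)=(2,2)$. There is only one flat matrix with row sums $k$, up to permutations of rows and columns. So by Lemma \ref{l:good} it suffices to show that some marginal of $C$ is flat. In case (a) this is clear if $k'=1$. If $(k',\ell)=(2,2)$, then each coordinate splits the four missing vectors into two pairs, so $\Aut(C)$ contains a Klein four-group, a contradiction.

In case (b), define a pair $e_i$ of missing vectors for each coordinate $i$. If $k'=1$ these are the two that agree with $v$ in coordinate $i$, and otherwise they are the two that disagree. If any two of the $e_i$ are equal or disjoint, then interchanging the members of $e_1$ induces a non-trivial element of $\Aut(C)$. So $|e_i\cap e_{i'}|=1$ for some $i,i'$. The $(i,i')$-marginal of $C$ is then $\ell^{b-2}J-Y$, where $Y$ is a permutation matrix if $k'=1$, and $Y=J$ otherwise. This matrix is flat.
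\end{proof}

\subsection{Subsets}

Here a shifting argument suffices, of the kind used by Katona \cite{K} for separating systems.

\begin{proof}[Proof of Theorem \ref{t:detail}(iv)]
Given $k$-sets $A_1,\ldots,A_b$, assign to each point its membership vector in $\{0,1\}^b$. The sets form a base for $S_n$ (respectively, $A_n$) if and only if at least $n$ (respectively, $n-1$) distinct vectors occur. Start with a base of size $b(G)$ and put $j=|A_1\cap A_2|$. The first two coordinates divide the points into classes $00$, $01$, $10$, $11$ of sizes $n-2k+j$, $k-j$, $k-j$, $j$.

If one class is larger than another, then some value of the remaining coordinates occurs more often in the first class than in the second. Moving a point with this value to the second class does not decrease the number of distinct vectors. If $2j>k$, we make such moves from $11$ to $10$ and from $00$ to $01$, which reduces $j$ by $1$. If $2j<3k-n$, we make the opposite moves, which increases $j$ by $1$. In both cases we still have a base of $k$-sets. Since $3k-n\leqs2\lfloor k/2\rfloor$, we may therefore assume that $3k-n\leqs2j\leqs k$. Any two $k$-sets meeting in $j$ points are then adjacent.

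Let $A$ and $A'$ be $k$-sets and put $x=\min\{|A\cap A'|,j\}$. Take $x$ points of $A\cap A'$, $j-x$ points of each of $A\setminus A'$ and $A'\setminus A$, and $k-2j+x$ points outside $A\cup A'$. This is possible since $0\leqs k-2j+x\leqs n-2k+|A\cap A'|$, and the resulting set is adjacent to both $A$ and $A'$.
\end{proof}

\section{Problems}\label{s:problems}

\begin{problem}
Remove the bound on $n$ from Theorem \ref{t:main}.
\end{problem}

The base-two actions on partitions not covered by Theorem \ref{t:detail} are those with $3\leqs k\leqs\ell-3$ and $\ell<1000$, together with $(k,\ell)=(6,8)$ and $(8,10)$. In the former range, Corollary \ref{c:half} settles every case in which more than half of $\B(k,\ell)$ is rigid. This condition does not involve $P$ and $Q$, so it can be tested without computing double cosets. We do not expect it to hold for the very smallest values of $\ell$.

\begin{problem}
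Let $G=S_n$ or $A_n$ act on $\Omega_{k,\ell}$ with $b(G)=2$. Does the neighbourhood of each vertex meet every regular orbit of every point stabiliser?
\end{problem}

This stronger condition was introduced by Burness and Huang \cite{BH2} in their work on groups of product type. Our construction reaches only the regular orbits that arise from special matrices, and it does not allow us to prescribe the orbit.

\end{document}
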